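\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Balanced and $p$-K\"ahler Structures on Twistor Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{abstract}
A complex manifold of dimension $N$ is called $p$-K\"ahler if it carries a closed real $(p,p)$-form which is positive on every complex tangent $p$-plane; for $p = N-1$ this means that it is balanced. In the paper ``Twistor spaces of hypercomplex manifolds are balanced'' \cite{tomberg}, Tomberg proved the statement of the title for compact manifolds. We show that the twistor space of any quaternionic manifold, compact or not, has a complete balanced metric. We then find all $p$ for which the twistor space of a compact hyperk\"ahler or quaternionic K\"ahler manifold is $p$-K\"ahler. In the hyperk\"ahler case the values $p<N$ that occur are exactly the even ones, which disproves the conjecture of Alessandrini and Bassanelli that $p$-K\"ahler implies $(p+1)$-K\"ahler. A twistor construction also yields, for every $N \ge 5$, a compact $(N-2)$-K\"ahler manifold of dimension $N$ which is not balanced.
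\vskip 0.25 cm
\noindent \textbf{Keywords.} Quaternionic geometry; Twistor theory; Balanced manifold; $p$-K\"ahler manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Twistor theory attaches a complex manifold $Z$ of dimension $2k+1$ to a manifold $M$ of real dimension $4k$ with a quaternionic structure. The construction was carried out for $k=1$ by Atiyah, Hitchin and Singer \cite{ahs}, and in higher dimensions by Salamon \cite{salamon1,salamon2}. It applies to hypercomplex manifolds, to quaternionic K\"ahler manifolds, and to hyperk\"ahler manifolds, which belong to both classes. The resulting complex manifolds are seldom K\"ahler. Hitchin \cite{hitchin} showed that only two compact twistor spaces of dimension 3 are K\"ahler, and Verbitsky \cite{verbit} showed that allowing pluriclosed metrics adds no further examples. The twistor space of a compact hypercomplex manifold is never Moishezon, by the work of Gorginyan \cite{gorginyan}, and has no K\"ahler or pluriclosed metric, by that of Pipitone Federico \cite{pipitone}. One is thus led to ask how much of the K\"ahler condition a twistor space retains.

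The best known weakening of that condition, on a manifold of complex dimension $N$, is the equation $d(\omega^{N-1}) = 0$, which defines the balanced metrics studied by Michelsohn \cite{michel}. Alessandrini and Andreatta \cite{aa} placed K\"ahler and balanced manifolds at the two ends of a scale by introducing $p$-K\"ahler manifolds, $1 \le p \le N-1$. Alessandrini and Bassanelli \cite[p.~299]{ab} conjectured that this scale is monotone: a compact $p$-K\"ahler manifold should be $(p+1)$-K\"ahler, and hence balanced. The conjecture has been confirmed for several classes of nilmanifolds by Fino and Mainenti \cite{fm} and Lo Giudice \cite{logiudice}, and for almost abelian solvmanifolds by Mainenti and Moroianu \cite{mm}, who list it among the main open problems of the subject. Obstructions to $p$-K\"ahler structures on fibrations and on reductive groups are given in \cite{fgm}.

For twistor spaces, the known existence results concern the balanced end of the scale. The natural metric on $Z$ is balanced if $M$ is an anti-self-dual 4-manifold \cite{michel}, a hyperk\"ahler manifold \cite{kv}, or a quaternionic K\"ahler manifold (see \cite{agi}). Tomberg \cite{tomberg} constructed a balanced metric on $Z$ for every compact hypercomplex $M$. Lin and Zheng \cite{lz} extended his theorem to pullbacks of the fibration $Z \to \CP^1$ to compact balanced manifolds.

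Our first aim is to remove both hypotheses from Tomberg's theorem. We prove that the twistor space of \emph{every} quaternionic manifold carries a complete balanced metric (Theorem \ref{thm:quaternionic}). In fact, any complex manifold covered by ample rational curves is balanced (Theorem \ref{thm:curves}). Our second aim is to treat the rest of the scale. Let $M$ be compact quaternionic K\"ahler of dimension $4k$, and let $1 \le p \le 2k$. Theorem \ref{thm:range} gives the complete answer:
\[
\begin{array}{l|l}
\text{scalar curvature of } M & Z \text{ is } p\text{-K\"ahler exactly when} \\ \hline
\text{positive} & p \text{ is arbitrary} \\
\text{zero (for instance, $M$ hyperk\"ahler)} & p \text{ is even} \\
\text{negative} & p \text{ is even or } p > k
\end{array}
\]
The first line is due to Salamon \cite{salamon1}. The second shows that the Alessandrini--Bassanelli conjecture is false. For general compact hypercomplex manifolds we do not obtain a classification, but we show that neither half of the parity rule extends to them: all values $p<2k$ can fail, and an odd value can occur (Theorem \ref{thm:hypercomplex}). Finally, by pulling a twistor family back to a Hopf surface, we show that in every dimension $N \ge 5$ an $(N-2)$-K\"ahler manifold need not even be balanced (Theorem \ref{thm:hopf}). We leave the conjecture open in dimension 4.

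\section{Balanced and $p$-K\"ahler manifolds}
We begin by fixing our conventions on positivity, for which we refer to \cite[Section III.1]{demailly}. Manifolds are connected and second countable, and $d^c = \ii(\bar\partial - \partial)$, so that $dd^c = 2\ii\,\partial\bar\partial$. By a \emph{$p$-plane} we mean a complex subspace of dimension $p$ in a tangent space.

Let $X$ be a complex manifold of dimension $N$. A real $(p,p)$-form on $X$ is \emph{weakly positive} if its restriction to every $p$-plane is a nonnegative multiple of the volume form, and \emph{transverse} if this multiple is always positive. A $(q,q)$-form is \emph{strongly positive} if at each point it is a sum of forms
\[
\ii\,\xi_1 \wedge \bar\xi_1 \wedge \ldots \wedge \ii\,\xi_q \wedge \bar\xi_q, \qquad \xi_j \in \Lambda^{1,0}X.
\]
At each point, the weakly positive $(p,p)$-forms and the strongly positive $(N-p,N-p)$-forms are closed convex cones, dual to each other under the wedge product. The transverse forms make up the interior of the first cone. Multiplication by a strongly positive form preserves both weak and strong positivity. If $\beta$ is a $(2j,0)$-form, then $\beta \wedge \bar\beta$ is weakly positive.

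The manifold $X$ is called \emph{$p$-K\"ahler} if it has a $d$-closed transverse $(p,p)$-form, and \emph{$p$-pluriclosed} if it has a $dd^c$-closed one. The first condition implies the second. Every transverse $(N-1,N-1)$-form equals $\omega^{N-1}$ for a unique Hermitian form $\omega$ \cite[pp.~279--280]{michel}. Thus $X$ is $(N-1)$-K\"ahler if and only if it is balanced.

Three elementary lemmas will be used repeatedly. The first is the standard obstruction \cite{aa}, and the second is a version for $(p,p)$-forms of \cite[Lemma 2]{tomberg}.

\begin{lemma} \label{lem:obstruction}
Let $X$ be compact, and let $T \ne 0$ be a strongly positive $(N-p,N-p)$-form. If $T$ is $d$-exact, then $X$ is not $p$-K\"ahler. If $T$ is $dd^c$-exact, then $X$ is not $p$-pluriclosed.
\end{lemma}

\begin{proof}
For a transverse form $\Phi$ we have $\int_X \Phi \wedge T > 0$. If $\Phi$ is $d$-closed, respectively $dd^c$-closed, the integral vanishes by Stokes' theorem.
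\end{proof}

\begin{lemma} \label{lem:sum}
Let $X$ be compact, and let $\Phi_1, \Phi_2$ be real $(p,p)$-forms. Suppose that $\Phi_1$ is weakly positive and that $\Phi_2$ is positive on every $p$-plane on which $\Phi_1$ vanishes. Then $t\Phi_1 + \Phi_2$ is transverse for all large $t$.
\end{lemma}

\begin{proof}
After choosing a Hermitian metric, we may view $\Phi_1, \Phi_2$ as continuous functions on the compact bundle of $p$-planes. The function $\Phi_1$ is nonnegative, and it is bounded away from zero on the compact set $\{\Phi_2 \le 0\}$.
\end{proof}

\begin{lemma} \label{lem:hyperplane}
Let $\theta \ne 0$ be a $(1,0)$-form on a complex vector space, let $H = \ker\theta$, and put $\phi = \frac{\ii}{2}\theta\wedge\bar\theta$. Let $B$ be a real $(p-1,p-1)$-form whose restriction to $H$ is transverse. Then $\phi \wedge B$ vanishes on the $p$-planes contained in $H$ and is positive on all other $p$-planes.
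\end{lemma}

\begin{proof}
The first claim is clear. If $P \not\subseteq H$, choose a basis of $P$ whose last $p-1$ vectors span $P \cap H$. The value of $\phi \wedge B$ on $P$ is then a positive multiple of the value of $B$ on $P \cap H$.
\end{proof}

\section{Twistor spaces of quaternionic manifolds}
This section recalls the twistor construction and establishes the existence of balanced metrics.

A manifold $M$ of dimension $4k$, $k \ge 2$, is \emph{quaternionic} if it is equipped with a rank 3 subbundle $Q \subseteq \End(TM)$ which is preserved by a torsion-free connection and is locally spanned by almost complex structures $I_1, I_2, I_3$ with $I_1I_2 = -I_2I_1 = I_3$. For $k = 1$ we require instead that the oriented conformal structure defined by $Q$ be anti-self-dual. A \emph{hypercomplex} manifold has a global triple of integrable structures satisfying these relations, and is quaternionic.

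The \emph{twistor space} $\sigma : Z \to M$ is the 2-sphere bundle of elements $L \in Q$ with $L^2 = -1$. By \cite{ahs,salamon2}, it is a complex manifold of dimension $2k+1$. The fibres of $\sigma$, called \emph{twistor lines}, are rational curves with normal bundle $\mathcal{O}(1)^{\oplus 2k}$, and $d\sigma$ identifies the normal space at the point $L$ with $(T_{\sigma(L)}M, L)$. If $M$ is hypercomplex, then $Z = M \times \CP^1$ as a smooth manifold, and the projection to $\CP^1$ is holomorphic with fibres $(M, L)$.

We call a holomorphic map $f : \CP^1 \to X$ an \emph{ample rational curve} if $f^*TX \cong \bigoplus_j \mathcal{O}(a_j)$ with all $a_j \ge 1$. Twistor lines have this property, and it is all that is needed for balancedness. Such curves were used in \cite{verbit} to rule out special metrics. The argument below is in the spirit of Toma's theorem \cite{toma} relating mobile curves and balanced metrics on projective manifolds.

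\begin{theorem} \label{thm:curves}
Let $X$ be a complex manifold, not necessarily compact, each point of which lies on an ample rational curve. Then $X$ is balanced.
\end{theorem}

\begin{proof}
Let $N = \dim X$. Fix $x \in X$ and an ample rational curve $f$ with $f(0) = x$. The graph of $f$ has normal bundle $f^*TX$, and $H^1(\CP^1, f^*TX) = 0$. Kodaira's theorem \cite{kodaira}, applied to the graph, gives a ball $B \subseteq H^0(\CP^1, f^*TX)$ centred at $0$ and a holomorphic map
\[
F : B \times \CP^1 \longrightarrow X, \qquad F(0, \cdot) = f,
\]
whose derivative at $0 \in B$ in the direction of a section $s$ is $s$ itself. Since $f^*TX$ is globally generated, we may shrink $B$ so that $F$ is a submersion.

Choose a compactly supported nonnegative form $\varrho$ of top degree on $B$, positive near $0$, and pull it back to $B \times \CP^1$. Integrating along the fibres of $F$, we obtain a smooth, closed, compactly supported real form $\Phi_x = F_*\varrho$ of bidegree $(N-1,N-1)$. Let $\xi$ be a $(1,0)$-covector at a point $y \in X$, and let $\zeta$ be the affine coordinate on $\CP^1$. Then $\Phi_x \wedge \ii\,\xi\wedge\bar\xi$ is the integral along $F^{-1}(y)$ of
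\begin{equation} \label{eq:integrand}
\varrho \wedge \ii\, F^*\xi \wedge F^*\bar\xi = \left|\xi\left(\frac{\partial F}{\partial\zeta}\right)\right|^2 \varrho \wedge \ii\, d\zeta \wedge d\bar\zeta .
\end{equation}
Hence $\Phi_x$ is weakly positive.

Now take $y = x$ and $\xi \neq 0$. Near $0$, the set $\{b \in B : F(b,0) = x\}$ is a submanifold whose tangent space consists of the sections with $s(0) = 0$. On this submanifold, the function $b \mapsto \xi\big(\frac{\partial F}{\partial \zeta}(b,0)\big)$ has differential $s \mapsto \xi(s'(0))$ at $0$. This differential is nonzero, because all $a_j \ge 1$ and so $s'(0)$ can be any vector in $T_xX$. The function is therefore nonzero at points arbitrarily close to $0$, and \eqref{eq:integrand} is positive somewhere on $F^{-1}(x)$. Thus $\Phi_x$ is transverse at $x$, and so on a neighbourhood $U_x$ of $x$.

Cover $X$ by countably many sets $U_{x_j}$. The forms $\Phi_{x_j}$ have compact support, so the series $\sum_j \varepsilon_j \Phi_{x_j}$ converges in the $C^\infty$ topology if the numbers $\varepsilon_j > 0$ decrease fast enough. Its sum is a closed transverse $(N-1,N-1)$-form.
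\end{proof}

\begin{theorem} \label{thm:quaternionic}
The twistor space $Z$ of any quaternionic manifold $M$ admits a complete balanced metric.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:curves}, $Z$ has a balanced Hermitian form $\omega_0$. Let $\mathrm{vol}$ be a volume form on $M$ for the orientation defined by $Q$, and let $h \ge 0$ be a smooth function on $M$. The form $\sigma^*(h\,\mathrm{vol})$ is closed and weakly positive of bidegree $(2k,2k)$. Hence
\[
\omega_0^{2k} + \sigma^*(h\,\mathrm{vol}) = \omega_h^{2k}
\]
for a balanced Hermitian form $\omega_h$.

At a point of $Z$, write $\omega_0 = e_0 + \ldots + e_{2k}$ with $e_j = \ii\,\xi_j\wedge\bar\xi_j$, where $\xi_1, \ldots, \xi_{2k}$ vanish on the twistor line. Then $\sigma^*\mathrm{vol} = (2k)!\, c\, e_1 \wedge\ldots\wedge e_{2k}$, where $c$ is a positive continuous function on $Z$. Comparing $2k$-th powers gives
\[
\omega_h = u^{1-2k} e_0 + u\,(e_1 + \ldots + e_{2k}), \qquad u = (1 + c\,\sigma^*h)^{1/2k}.
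\]
Let $\rho$ be a smooth proper function on $M$. Its pullback $\sigma^*\rho$ is proper on $Z$, and
\[
|d\sigma^*\rho|^2_{\omega_h} = u^{-1}\,|d\sigma^*\rho|^2_{\omega_0}.
\]
The fibres of $\sigma$ are compact, so we can choose $h$ so large that this is at most 1 everywhere. A Riemannian manifold carrying a proper function with bounded gradient is complete.
\end{proof}

\section{Twistor spaces of quaternionic K\"ahler manifolds}
We turn to the other values of $p$. A quaternionic manifold is \emph{quaternionic K\"ahler} if it has a metric $g$, Hermitian for the structures $I_a$, whose Levi-Civita connection preserves $Q$. For $k = 1$ we also require $g$ to be Einstein. We allow the scalar curvature to vanish, so that hyperk\"ahler manifolds are included.

Let $S \to M$ be the $SO(3)$-bundle of quaternionic triples $(I_1,I_2,I_3)$ in $Q$. It is a circle bundle over $Z$ by the map $(I_1,I_2,I_3) \mapsto I_1$. On $S$ we have the 2-forms $\omega_a = g(I_a\cdot,\cdot)$ and the connection forms $\alpha_a$. They satisfy the structure equations (see \cite{am,salamon1}, and \cite{ahs} for $k=1$)
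\[
d\omega_a = \alpha_c \wedge \omega_b - \alpha_b \wedge \omega_c, \qquad d\alpha_a + \alpha_b \wedge \alpha_c = -\nu\,\omega_a,
\]
where $(a,b,c)$ is a cyclic permutation of $(1,2,3)$ and $\nu$ is a constant with the same sign as the scalar curvature. We rescale $g$ so that $\nu \in \{1, 0, -1\}$, and put
\[
\omega = \omega_1, \qquad \Omega = \omega_2 + \ii\,\omega_3, \qquad \theta = \alpha_2 + \ii\,\alpha_3 .
\]
The structure equations give
\[
d\omega = \Imag(\theta\wedge\bar\Omega), \qquad d\Omega = -\ii\,\alpha_1\wedge\Omega + \ii\,\theta\wedge\omega, \qquad d\theta = -\ii\,\alpha_1\wedge\theta - \nu\,\Omega.
\]
On $Z$, the forms $\theta$ and $\Omega$ are defined up to a common phase, and have types $(1,0)$ and $(2,0)$. The kernel $H$ of $\theta$ is complementary to the twistor lines, and each of its fibres is isomorphic to $\HH^k$ with the complex structure $I_1$. The real forms
\[
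\omega, \qquad \phi = \tfrac{\ii}{2}\,\theta\wedge\bar\theta, \qquad \psi = \Omega\wedge\bar\Omega, \qquad \Theta = \omega^2 + \psi = \omega_1^2 + \omega_2^2 + \omega_3^2
\]
are globally defined on $Z$. The form $\phi$ restricts to the area form of the unit sphere on each twistor line, $\phi^2 = 0$, and $\omega + \phi$ is a Hermitian form. The form $\Theta$ is the pullback of the fundamental 4-form of Kraines \cite{kraines}.

Since $\theta \wedge\bar\Omega$ has type $(1,2)$, we have
\begin{equation} \label{eq:first}
\bar\partial\omega = -\tfrac{\ii}{2}\,\theta\wedge\bar\Omega, \qquad d^c\omega = \Real(\theta\wedge\bar\Omega).
\end{equation}
The equations above now yield
\begin{equation} \label{eq:hessian}
d\Theta = 0, \qquad d\phi = -\nu\, d\omega, \qquad dd^c\omega = 2\,\phi\wedge\omega - \nu\,\psi .
\end{equation}
The Hessian of the natural Hermitian form was studied in \cite{dlm}. When comparing signs with \cite{tomberg}, note that by \eqref{eq:first} the $(1,0)$-derivative of $\omega$ along a twistor line contributes to $\bar\partial\omega$, and not to $\partial\omega$.

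The pointwise facts that we need are collected in the following lemma.

\begin{lemma} \label{lem:linear}
Consider $\HH^k$ with the complex structure $I_1$.
\begin{enumerate}
\item[(a)] On a complex subspace $W$ of dimension $r \ge 2$ we have
\[
\psi\wedge\omega^{r-2} = \frac{4\tau(W)}{r(r-1)}\,\omega^r, \qquad 0 \le \tau(W) \le \frac r2 .
\]
If $r > k$, then $\tau(W) > 0$.
\item[(b)] The form $\Theta$ is strongly positive.
\item[(c)] Let $1 \le p \le k$. There is a real polynomial $F(x,y)$, homogeneous of degree $2k-p$ when $\deg x = 1$ and $\deg y = 2$, such that $F(\omega,\Theta)$ is nonzero and strongly positive, and $F(\omega,\Theta)\wedge\Omega = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the unitary normal form for skew-symmetric matrices, $W$ has a basis of $(1,0)$-forms in which
\[
\omega = \sum_{j \le r} \ii\,\xi_j\wedge\bar\xi_j, \qquad \Omega = 2\sum_{l \le r/2} c_l\,\xi_{2l-1}\wedge\xi_{2l}, \qquad c_l \ge 0.
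\]
Each $c_l$ is a value $\Omega(v,v')$ on unit vectors, so $c_l^2 = g(I_2v,v')^2 + g(I_3v,v')^2 \le 1$. The formula holds with $\tau(W) = \sum c_l^2$. If $\tau(W) = 0$, then $W$ is isotropic for the complex symplectic form $\Omega$, so $r \le k$.

(b), (c) For a complex subspace $W$, let $t_W$ be the product of the forms $\ii\,\xi\wedge\bar\xi$, where $\xi$ runs through a basis of the $(1,0)$-forms vanishing on $W$. The average $t$ of $t_W$ over $Sp(k)$ is nonzero and strongly positive. By the first fundamental theorem of invariant theory for the symplectic group \cite[Chapter VI]{weyl}, every $Sp(k)$-invariant exterior form on $\HH^k$ is a polynomial in $\omega_1,\omega_2,\omega_3$. The circle generated by $I_1$ fixes $t$ and $\omega_1$ and rotates the pair $(\omega_2,\omega_3)$. Averaging over it shows that $t$ is a polynomial in $\omega$ and $\Theta$.

If $W$ is a quaternionic hyperplane, then $t$ is also invariant under the group $Sp(1)$ generated by $I_1,I_2,I_3$, so it is a multiple of $\Theta$. The multiple is positive because $\Theta\wedge\omega^{2k-2} > 0$. This proves (b). For (c), take $W$ of dimension $p$ and isotropic for $\Omega$. Then $t_W\wedge\Omega = 0$, and hence $t \wedge\Omega = 0$.
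\end{proof}

\begin{theorem} \label{thm:range}
Let $M$ be a compact quaternionic K\"ahler manifold of dimension $4k$, let $Z$ be its twistor space, and let $1 \le p \le 2k$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $Z$ is $p$-K\"ahler;
\item[(ii)] $Z$ is $p$-pluriclosed;
\item[(iii)] $\nu > 0$, or $p$ is even, or $\nu < 0$ and $p > k$.
\end{enumerate}
The implication from \textup{(iii)} to \textup{(i)} holds for noncompact $M$ as well.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If $\nu = 1$, then $\omega + \phi$ is a K\"ahler form by \eqref{eq:hessian}, and all three conditions hold. So let $\nu \le 0$.

\emph{Even $p$.} By \eqref{eq:hessian}, the closed $(2,2)$-form $\Theta + dd^c\omega$ equals $(\omega+\phi)^2 + (1-\nu)\psi$. For $p = 2j$ we have
\[
(\Theta + dd^c\omega)^j = (\omega+\phi)^{p} + \sum_{i=1}^j \binom{j}{i}(1-\nu)^i\, (\omega+\phi)^{p-2i}\wedge\Omega^i\wedge\bar\Omega^i .
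\]
The first term is transverse and the others are weakly positive. Thus $Z$ is $p$-K\"ahler.

\emph{Odd $p$ and $\nu = 0$.} Put $j = (2k-1-p)/2$. The form
\[
dd^c(\omega\wedge\Theta^j) = 2\,\phi\wedge\omega\wedge\Theta^j
\]
has bidegree $(2k+1-p,2k+1-p)$. It is strongly positive by Lemma \ref{lem:linear}(b), and its product with $\omega^p$ is positive. By Lemma \ref{lem:obstruction}, $Z$ is not $p$-pluriclosed.

In the two remaining cases $\nu = -1$. We put $\eta = \omega - \phi$, and \eqref{eq:hessian} becomes
\begin{equation} \label{eq:eta}
d\Theta = d\eta = 0, \qquad dd^c\omega = \psi + 2\,\phi\wedge\omega = \Theta - \eta^2 .
\end{equation}

\emph{Odd $p > k$ and $\nu = -1$.} Here $p \ge 3$. For $\varepsilon > 0$, consider the closed form
\[
\eta^{p-2}\wedge dd^c\omega - \varepsilon\,\eta^p = A + \phi\wedge B,
\]
where
\[
A = \psi\wedge\omega^{p-2} - \varepsilon\,\omega^p, \qquad B = (2 + \varepsilon p)\,\omega^{p-1} - (p-2)\,\psi\wedge\omega^{p-3}.
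\]
By Lemma \ref{lem:linear}(a) with $r = p-1$, we have $B \ge \varepsilon p\,\omega^{p-1}$ on every $(p-1)$-plane in $H$. By the same lemma with $r = p$, the function $\tau$ has a positive minimum on the Grassmannian of $p$-planes in $\HH^k$. So $A$ is transverse on $H$ when $\varepsilon$ is small. Since $A$ is pulled back under the projection $TZ \to H$, it is weakly positive on $Z$. Lemma \ref{lem:hyperplane} now shows that $A + \phi\wedge B$ is transverse, so $Z$ is $p$-K\"ahler.

\emph{Odd $p \le k$ and $\nu = -1$.} Write $2k+1-p = 2r$, and take $F$ from Lemma \ref{lem:linear}(c). The form $\phi\wedge F(\omega,\Theta)$ is closed. Indeed, $d\phi = \Imag(\theta\wedge\bar\Omega)$ is annihilated by $F(\omega,\Theta)$, while $dF(\omega,\Theta)$ is a multiple of $d\omega$ and is annihilated by $\phi$.

The polynomial $F$ is odd in $x$, so $G(x,y) = \int_0^x F(t,y)\,dt$ is a homogeneous polynomial of degree $r$ in $x^2$ and $y$. As $\phi^2 = 0$, we have
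\[
G(\omega,\Theta) = G(\eta,\Theta) + \phi\wedge F(\omega,\Theta).
\]
Thus $G(\omega,\Theta)$ is closed. Its contraction with vectors tangent to the twistor lines vanishes, so it is the pullback of a form on $M$. It therefore equals its own average over the twistor lines. The average of $(x_1\omega_1 + x_2\omega_2 + x_3\omega_3)^{2j}$ over the unit sphere is $\Theta^j/(2j+1)$, so $G(\omega,\Theta) = a\,\Theta^r$ for a constant $a$.

On the other hand, $G(\eta,\Theta) - G(1,1)\,\Theta^r$ is the product of $\Theta - \eta^2$ with a polynomial in $\eta^2$ and $\Theta$. It is $dd^c$-exact by \eqref{eq:eta}. Consequently the form
\[
T = \phi\wedge F(\omega,\Theta) + c\,\Theta^r, \qquad c = G(1,1) - a,
\]
is $dd^c$-exact. To find the sign of $c$, pair $T$ with the closed form $\eta^p = \omega^p - p\,\phi\wedge\omega^{p-1}$:
\[
0 = \int_Z T\wedge\eta^p = \int_Z \phi\wedge F(\omega,\Theta)\wedge\omega^p - c\,p\int_Z \phi\wedge\Theta^r\wedge\omega^{p-1}.
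\]
Both integrals on the right are positive, so $c > 0$. Hence $T$ is nonzero and strongly positive, and by Lemma \ref{lem:obstruction}, $Z$ is not $p$-pluriclosed.
\end{proof}

\section{Twistor spaces of hypercomplex manifolds}
For a compact hypercomplex manifold $M$, there is a simple reason to expect odd values of $p$ to fail. Suppose that $\Phi$ is a closed transverse $(p,p)$-form on $Z = M\times\CP^1$, with $p$ odd. Its restrictions to $M \times \{L\}$ and $M\times\{-L\}$ are cohomologous on $M$, while $L$ and $-L$ give opposite orientations to every complex $p$-plane. So $(M,L)$ cannot contain a compact subvariety of dimension $p$, nor carry any nonzero closed strongly positive current of that bidimension. One might guess that the hyperk\"ahler parity rule holds for all hypercomplex manifolds. We now show that it fails in both directions.

The first example is the Hopf manifold $(\HH^k\setminus 0)/(q \sim 2q)$. For the second, take the left-invariant hypercomplex structure on $SU(3)$ from \cite{joyce} and extend it complex linearly to $\g = \mathfrak{su}(3)\otimes\C$. The Nijenhuis tensors still vanish, so we get a left-invariant hypercomplex structure on the real Lie group $SL(3,\C)$; compare \cite{it}. It descends to the quotient by a cocompact lattice $\Gamma$, and such lattices exist by \cite{borel}.

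\begin{theorem} \label{thm:hypercomplex}
\begin{enumerate}
\item[(a)] The twistor space of the Hopf manifold of dimension $4k$ is not $p$-K\"ahler for any $1 \le p < 2k$. Thus Theorem \ref{thm:quaternionic} does not extend to any smaller $p$, even for compact hypercomplex manifolds.
\item[(b)] The twistor space of $M = \Gamma\backslash SL(3,\C)$, which has dimension $9$, is $7$-K\"ahler.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Each fibre over $\CP^1$ contains a compact submanifold $(\C^p\setminus 0)/\mathbb{Z}$ of dimension $p$. It is homologous to zero, because $H_{2p}(S^1\times S^{4k-1}) = 0$. A closed transverse form would have positive integral over it, which is impossible.

(b) Fix $L \in \CP^1$. The main step is the following claim.

\emph{For $q = 1, 2$, an invariant strongly positive $(q,q)$-form $T$ on $(M,L)$ with $dd^cT = 0$ is zero.}

We use the classification of left-invariant complex structures on compact Lie groups \cite{pittie}. It provides a maximal torus of $SU(3)$, with complexified Lie algebra $\h$, and a system of positive roots, such that the $\ii$-eigenspace of $L$ in $\g$ is spanned by the positive root spaces and a line in $\h$. Let $\h_\R$ be the real span of the coroots $H_\alpha$. Then $\g^*$ has a basis consisting of forms $e^\alpha$, dual to the root vectors, and two forms $\chi_\pm \in \h^*$. We normalize it so that $\chi_+$ and $\chi_-$ take complex conjugate values on $\h_\R$ and the invariant $(1,0)$-forms of $(M,L)$ are spanned by
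\[
e^\alpha,\ \overline{e^{-\alpha}} \ \ (\alpha > 0), \qquad \chi_+,\ \overline{\chi_-}.
\]
Here the bar is conjugation of complex-valued forms on $M$. The Maurer--Cartan equations are
\[
d\chi = -\sum_{\alpha>0}\chi(H_\alpha)\,e^\alpha\wedge e^{-\alpha} \quad (\chi \in \h^*), \qquad de^\alpha = -\alpha\wedge e^\alpha \pm e^{\alpha'}\wedge e^{\alpha''},
\]
where $\alpha = \alpha' + \alpha''$ is the unique expression of $\alpha$ as a sum of two roots.

Invariant forms carry two further gradings. A form in $\Lambda^a\g^*\otimes\overline{\Lambda^b\g^*}$ will be said to have \emph{shape} $[a,b]$; both $d$ and $d^c$ preserve $\Lambda\g^*$ and its conjugate. The \emph{Cartan degree} of a monomial is the number of its factors from $\h^*\oplus\overline{\h^*}$. For $\kappa = x\chi_+ + y\overline{\chi_-}$ the form $d\kappa$ has type $(1,1)$, so $dd^c(\ii\,\kappa\wedge\bar\kappa) = -2\,d\kappa\wedge d\bar\kappa$. The part of this form of shape $[2,2]$ is
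\begin{equation} \label{eq:cartan}
-2\left(|x|^2\,d\chi_+\wedge\overline{d\chi_+} + |y|^2\,d\chi_-\wedge\overline{d\chi_-}\right).
\end{equation}

Suppose that $T \neq 0$, and write $T = \ii^{\,q^2}\sum_j\beta_j\wedge\bar\beta_j$ with decomposable $(q,0)$-forms $\beta_j$. The adjoint action of $\exp\h_\R$ commutes with $d$ and $L$. Under it, $e^\alpha$ and $\overline{e^\alpha}$ have weight $\alpha$, and $\h^*\oplus\overline{\h^*}$ has weight 0. Move $T$ by a generic one-parameter subgroup, rescale, and pass to the limit. This reduces us to the case in which all the $\beta_j$ are decomposable of one weight $\mu$. Each $\beta_j$ is then a product of $(1,0)$-forms which are weight vectors, and each root occurs exactly once as a weight in $\Lambda^{1,0}$. There are three cases.

If $\mu = 0$ and $q = 1$, then each $\beta_j$ has the form $x\chi_+ + y\overline{\chi_-}$. Since $d\chi_+$ and $d\chi_-$ are independent, \eqref{eq:cartan} shows that $dd^cT \ne 0$.

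If $\mu = 0$ and $q = 2$, then $T = \sum t_\gamma\,\gamma\wedge\bar\gamma$, where $\gamma$ runs through $\chi_+\wedge\chi_-$ and the three forms $e^\alpha\wedge e^{-\alpha}$ with $\alpha>0$. The part of $dd^cT$ of shape $[4,2]$ is $\sum t_\gamma\,dd^c\gamma\wedge\bar\gamma$, so it suffices to check that every $dd^c\gamma$ is nonzero. If $\alpha_1,\alpha_2$ are the simple roots, then
\[
\bar\partial(e^\alpha\wedge e^{-\alpha}) = \pm e^{\alpha_1+\alpha_2}\wedge e^{-\alpha_1}\wedge e^{-\alpha_2},
\]
and the differential of this form contains the term $\pm e^{\alpha_1}\wedge e^{\alpha_2}\wedge e^{-\alpha_1}\wedge e^{-\alpha_2}$. Next, $dd^c(\chi_+\wedge\chi_-) = 2\ii\,d\chi_+\wedge d\chi_-$. This could vanish only if the three nonzero numbers $\chi_+(H_\alpha)$, $\alpha>0$, were pairwise orthogonal in the real plane $\C$, which is impossible.

Finally let $\mu \ne 0$. Write $\mu = x\chi_+ + \bar x\chi_-$ with $x \neq 0$. The $(1,0)$-part of $\mu + \bar\mu$ is $\kappa = x(\chi_+ + \overline{\chi_-})$. Let $T'$ be the nonzero component of $T$ of highest Cartan degree. On $T'$, the part of $d$ which raises the Cartan degree is multiplication by $-(\mu+\bar\mu)$. The component of $dd^cT = 0$ of Cartan degree two more than that of $T'$ therefore gives
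\[
\kappa\wedge\bar\kappa\wedge T' = 0.
\]
Hence $T'$ has positive Cartan degree. This forces $q = 2$ and makes $\mu = \mu'+\mu''$ a root. Moreover, $T'$ is the product of $\pm\ii\,e^\mu\wedge\overline{e^\mu}$ with a semipositive $(1,1)$-form on $\h$, and the last equation shows that this $(1,1)$-form is a multiple of $\kappa\wedge\bar\kappa$. So
\[
T = t\,\delta\wedge\bar\delta + t'\,e^\mu\wedge\overline{e^\mu}\wedge\kappa\wedge\bar\kappa, \qquad \delta = e^{\mu'}\wedge e^{\mu''}, \quad t' \ne 0 .
\]
Consider the part of $dd^cT$ of Cartan degree 0 and shape $[3,3]$, as a tensor in $\Lambda^3\g^*\otimes\overline{\Lambda^3\g^*}$. By \eqref{eq:cartan}, the second summand of $T$ contributes a nonzero multiple of
\[
\sum_\pm\,(e^\mu\wedge d\chi_\pm)\wedge\overline{(e^\mu\wedge d\chi_\pm)}.
\]
This tensor has rank 2, since $H_{\mu'}$ and $H_{\mu''}$ span $\h$. The part of $d\delta$ of Cartan degree 0 is
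\[
\delta' = e^\mu\wedge(\pm e^{\mu'}\wedge e^{-\mu'} \pm e^{\mu''}\wedge e^{-\mu''}).
\]
It has pure type, so the corresponding part of $d^c\delta$ is $\pm\ii\,\delta'$. The first summand of $T$ thus contributes a multiple of $\delta'\wedge\overline{\delta'}$, of rank at most 1. The two contributions cannot cancel, and the claim is proved.

Now let $p \in \{6,7\}$. There is an invariant real $(p-1,p-1)$-form $\beta$ on $(M,L)$ such that $dd^c\beta$ is transverse. Otherwise, a hyperplane would separate the subspace of all forms $dd^c\beta$ from the open cone of invariant transverse forms. This would give an invariant strongly positive form $T \ne 0$ of bidegree $(8-p,8-p)$ with $\int_M T\wedge dd^c\beta = 0$ for all invariant $\beta$. Then $dd^cT = 0$, contrary to the claim.

Transversality is an open condition, so for $L'$ close to $L$ the $(p-1,p-1)$-component of $\beta$ with respect to $L'$ has the same property on $(M,L')$. A partition of unity on $\CP^1$ therefore produces a real $(p-1,p-1)$-form $\beta^{(p)}$ on $Z$ such that $dd^c\beta^{(p)}$ is transverse on every fibre $(M,L)$. Let $\phi$ be the pullback of the area form of $\CP^1$. By Lemmas \ref{lem:hyperplane} and \ref{lem:sum}, the closed $(7,7)$-form
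\[
t\,\phi\wedge dd^c\beta^{(6)} + dd^c\beta^{(7)}
\]
is transverse for large $t$.
\end{proof}

\section{Twistor families over a Hopf surface}
All the twistor spaces above are balanced, so they leave open whether a $p$-K\"ahler manifold must at least be balanced. To answer this, we pull back a twistor family as in \cite{lz}, but to a base which is not balanced, and we twist it by a hyperbolic automorphism of the fibre. Suspensions of hyperbolic automorphisms were used in \cite{fgv} to construct balanced metrics.

\begin{theorem} \label{thm:hopf}
For every $N \ge 5$ there is a compact complex manifold of dimension $N$ which is $(N-2)$-K\"ahler and is not balanced.
\end{theorem}

\begin{proof}
Put $n = N-2$ and consider the polynomial $x^n + 4x^2 + 1$. By Rouch\'e's theorem it has exactly two roots in the closed unit disc, and they lie in its interior. They are not real, so we may call them $\mu$ and $\bar\mu$. A multiple root would satisfy $x^2 = -n/(4n-8)$ and would lie in the unit disc, so all the roots are simple. Let $\lambda_1,\ldots,\lambda_{n-2}$ be the remaining roots. Then
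\begin{equation} \label{eq:det}
|\mu| < 1 < |\lambda_j|, \qquad |\mu|^2\,|\lambda_1\cdots\lambda_{n-2}| = 1 .
\end{equation}
The direct sum of two copies of the companion matrix is an element of $SL(2n,\mathbb{Z})$. It is diagonalizable over $\C$, and comparing eigenvalues shows that it is conjugate over $\R$ to the map
\[
A(q,w_1,\ldots,w_{n-2}) = (q\mu,\lambda_1w_1,\ldots,\lambda_{n-2}w_{n-2})
\]
of $V = \HH\oplus\C^{n-2}$. Hence $A\Lambda = \Lambda$ for some lattice $\Lambda \subseteq V$.

Give $\HH$ the flat hyperk\"ahler structure defined by left multiplication. Pull back its twistor space under $\C^2\setminus 0 \to \CP^1$, and take the product with $\C^{n-2}$. We obtain a complex manifold $\widetilde X$, diffeomorphic to $(\C^2\setminus 0)\times V$, in which the splitting of each tangent space as $\C^2\oplus V$ is complex linear. Fix a real number $c > 1$ so large that $s = -\log|\mu|/\log c$ satisfies $0 < s < 2$, and put $s_j = \log|\lambda_j|/\log c > 0$. The translations by $\Lambda$ and the map $(z,v)\mapsto(cz,Av)$ are holomorphic. The quotient $X$ of $\widetilde X$ by the group they generate is a compact complex manifold of dimension $N$, fibred in tori over the Hopf surface $(\C^2\setminus 0)/(z\sim cz)$.

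Let $r = |z|^2$ and $\ell = \log r$. We keep the notation $\omega,\Omega,\theta,\phi$ for the pullbacks of the forms on the twistor space of $\HH$, for which $\nu = 0$. Then $\phi = dd^c\ell$, and $d^c\ell$ descends to $X$. So $\phi$ is a nonzero, exact, semipositive $(1,1)$-form on $X$. By Lemma \ref{lem:obstruction}, $X$ is not balanced.

Put $u_j = \ii\,dw_j\wedge d\bar w_j$. Let $U$ be the product of all the $u_j$, and let $U_j$ be the same product with $u_j$ omitted. By \eqref{eq:det} and the choice of $s$ and $s_j$, the following forms descend to $X$:
\begin{align*}
\kappa &= r^{s}\omega + \sum_j r^{-s_j}u_j, \\
\Phi_1 &= \omega^2\wedge U + d\ell\wedge d^c\ell\wedge\phi\wedge\kappa^{n-2}, \\
\Phi_2 &= dd^c\Big(r^{-s}\omega\wedge U + \sum_j r^{s_j}\omega^2\wedge U_j\Big).
\end{align*}
The form $\omega^2$ is a constant volume form on $\HH$. The form $d\ell\wedge d^c\ell\wedge\phi$ is a volume form on $\C^2\setminus 0$, and it annihilates $d\kappa$. Thus $\Phi_1$ and $\Phi_2$ are closed $(n,n)$-forms.

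Both summands of $\Phi_1$ are weakly positive. The first is positive on an $n$-plane $P$ unless $P\cap\C^2 \ne 0$. The second is positive on $P$ if $P$ projects onto $\C^2$. So $\Phi_1$ can vanish on $P$ only if $P = P'\oplus P''$, where $P'$ is a line in $\C^2$ and $P''$ is a hyperplane in $V$.

We evaluate $\Phi_2$ on such a plane. For real $a$ we have $dd^c r^a = r^a(a^2\,d\ell\wedge d^c\ell + a\,\phi)$. Together with \eqref{eq:first} and \eqref{eq:hessian}, this gives
\[
dd^c(r^{-s}\omega) = r^{-s}\big(s^2\,d\ell\wedge d^c\ell + (2-s)\,\phi\big)\wedge\omega + R,
\]
where $R$ is a combination of $\partial\ell\wedge\theta\wedge\bar\Omega$ and its conjugate. The form $\partial\ell\wedge\theta$ is a $(2,0)$-form on $\C^2$, so $R$ vanishes on $P$. Hence
\[
\Phi_2|_P = \Big(\rho_0\wedge\omega\wedge U + \sum_j\rho_j\wedge\omega^2\wedge U_j\Big)\Big|_P,
\]
where
\[
\rho_0 = r^{-s}\big(s^2\,d\ell\wedge d^c\ell + (2-s)\,\phi\big), \qquad \rho_j = r^{s_j}\big(s_j^2\,d\ell\wedge d^c\ell + s_j\,\phi\big).
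\]
Since $0 < s < 2$ and $s_j > 0$, all these $(1,1)$-forms are positive on $P'$. The forms $\omega\wedge U$ and $\omega^2\wedge U_j$ are nonnegative on $P''$. At least one of them is positive there, because $\kappa^{n-1}$ is a linear combination of them with positive coefficients. So $\Phi_2$ is positive on $P$. By Lemma \ref{lem:sum}, the closed form $t\Phi_1 + \Phi_2$ is transverse for large $t$.
\end{proof}

Let us record what Theorems \ref{thm:range} and \ref{thm:hopf} say about the question from \cite{ab}.

\begin{corollary}
The Alessandrini--Bassanelli conjecture is false in every dimension $N \ge 5$. In each odd dimension $N \ge 5$ there is a simply connected compact complex manifold which, for $1 \le p < N$, is $p$-K\"ahler if and only if $p$ is even.
\end{corollary}

\begin{proof}
The first statement is Theorem \ref{thm:hopf}. For the second, write $N = 2k+1$. The Hilbert scheme of $k$ points on a K3 surface is a simply connected compact hyperk\"ahler manifold of real dimension $4k$ \cite{beauville}. Its twistor space is simply connected, and Theorem \ref{thm:range} applies to it with $\nu = 0$.
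\end{proof}

\end{document}
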